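# Sheets and Abelian Quotients of Classical Finite $W$-algebras

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $e$ be a nilpotent element of an orthogonal or symplectic Lie algebra $\mathfrak k$. The main theorem on $W$-algebras in Topley's thesis *Centralisers in Classical Lie Algebras*, obtained jointly with Premet, says that the one dimensional representations of $U(\mathfrak k,e)$ form an affine space exactly when $e$ lies in a single sheet. It also characterises these elements by their partitions and by the codimension of $[\mathfrak k_e,\mathfrak k_e]$. The known proof computes $[\mathfrak k_e,\mathfrak k_e]$ in a basis and enumerates all the sheets through $e$.

We give a short proof which does neither. The statements about sheets follow from a trace identity, a termwise comparison of centraliser dimensions and two explicit deformations of $e$, in every characteristic other than two. The $W$-algebra enters through the same two general theorems as in the original. A final section recovers the accompanying results on the component group and on multiplicity free primitive ideals.

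# 1. Introduction

We first fix notation and state the results to be quoted. The theorem, and a comparison with earlier proofs, follow in Section 1.4.

## 1.1 Notation

**1.1.1.** Let $\mathbb K$ be algebraically closed of characteristic $\neq2$. Let $V$ be a finite dimensional space with a non-degenerate form satisfying $(u,v)=\epsilon(v,u)$, where $\epsilon=\pm1$. Write $K$ for $SO(V)$ or $Sp(V)$, and $a^*$ for the adjoint of an endomorphism $a$, so that $\mathfrak k=\operatorname{Lie}K=\{a:a^*=-a\}$. The trace form on $\mathfrak k$ is non-degenerate, and $\mathfrak k_x=\operatorname{Lie}K_x$ for all $x\in\mathfrak k$ [Ja, 2.5, 2.6].

Partitions are extended by zeros and added part by part. We put $\omega_i=(1^i)$ and $\omega_0=0$. A *general* point of an irreducible variety is any point of a suitable dense open subset.

**1.1.2.** Fix a nilpotent $e\in\mathfrak k$ with orbit $\mathcal O$, and put
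$$X=\{x\in\mathfrak k:\dim\mathfrak k_x=\dim\mathfrak k_e\}.$$
The irreducible components of $X$ are *sheets*. They are $K$-stable, and the *rank* of such a sheet $\mathcal S$ is $\dim\mathcal S-\dim\mathcal O$. Let $r(e)$ be the largest rank of a sheet containing $e$, and let $c(e)=\dim\mathfrak k_e/[\mathfrak k_e,\mathfrak k_e]$.

## 1.2 Nilpotent elements and partitions

**1.2.1.** Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n>0)$ be the partition of $e$. Call an index $i\le n$ *single* if $\epsilon(-1)^{\lambda_i}=-1$, and *paired* otherwise. We use the standard normal form [Ja, §1]. There is an involution $i\mapsto i'$ of $\{1,\dots,n\}$, with $\lambda_{i'}=\lambda_i$, whose fixed points are the single indexes. There is also a basis $\{e^kw_i:0\le k<\lambda_i\}$ of $V$ such that
$$(e^kw_i,e^lw_j)\neq0\iff j=i'\text{ and }k+l=\lambda_i-1 .$$

**1.2.2.** The *gaps* of $\lambda$ are $d_i=\lambda_i-\lambda_{i+1}$ for $i\ge1$. By convention $d_0=1$. Following [To1], the set of *2-steps* is
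$$\Delta=\{1\le i<n:\ i\text{ and }i+1\text{ are single},\ d_{i-1}>0,\ d_{i+1}>0\},$$
and $\lambda$ is *non-singular* if $d_{i-1}$ and $d_{i+1}$ are odd for every $i\in\Delta$. Note that $d_i$ is even for $i\in\Delta$. Put
$$s(\lambda)=\sum_{i=1}^n\lfloor d_i/2\rfloor,\qquad c_i=\begin{cases}\lfloor d_i/2\rfloor+1&\text{if }i\in\Delta,\\ \lfloor d_i/2\rfloor&\text{otherwise,}\end{cases}$$
so that $\sum_{i=1}^n c_i=s(\lambda)+|\Delta|$.

## 1.3 Two theorems on finite $W$-algebras

**1.3.1.** In this section $\operatorname{char}\mathbb K=0$. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$, and let $C$ be its centraliser in $K$. The eigenspaces of $\operatorname{ad}h$ give a grading $\mathfrak k_e=\bigoplus_{i\ge0}\mathfrak k_e(i)$. The group $C$ acts on the finite $W$-algebra $U(\mathfrak k,e)$. We need the following part of Premet's PBW theorem [Pr1, Theorem 4.6], [Pr2, Remark 2.1].

**Theorem.** *There is a $C$-equivariant linear map $\Theta:\mathfrak k_e\to U(\mathfrak k,e)$ whose image generates $U(\mathfrak k,e)$. For $x\in\mathfrak k_e(i)$ and $y\in\mathfrak k_e(j)$, the element $[\Theta x,\Theta y]-\Theta[x,y]$ lies in the unital subalgebra generated by the $\Theta(\mathfrak k_e(l))$ with $l<i+j$.*

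**1.3.2.** Let $U(\mathfrak k,e)^{\rm ab}$ be the largest commutative quotient of $U(\mathfrak k,e)$, and let $\mathcal E=\mathcal E(\mathfrak k,e)$ be its maximal spectrum.

**Theorem** (Losev, Premet). *The variety $\mathcal E$ is non-empty of dimension $r(e)$. It has at least as many irreducible components as there are sheets containing $e$.*

Non-emptiness in classical types is [Lo1, Theorem 1.2.3]. Given this, the statement for induced orbits is [Pr3, Theorem 1.2]. If $\mathcal O$ is rigid then it is the only sheet through $e$ [Bo], and $\mathcal E$ is finite [Pr3, §3]. Both theorems pass from simple to reductive algebras by taking products.

## 1.4 Overview of results

**1.4.1.** Our aim is the following theorem. It combines Theorem 4.3.2 and Corollary 3.8.1 of the thesis [To1]; see also [PT].

**Theorem.** *The following are equivalent:*

1. *$\lambda$ is non-singular;*
2. *$c(e)=r(e)$;*
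3. *$e$ is a smooth point of $X$;*
4. *$e$ lies in a unique sheet.*

*When they hold, $c(e)=s(\lambda)+|\Delta|$ and the tangent space to the sheet at $e$ is $[\mathfrak k_e,\mathfrak k_e]^\perp$. If $\operatorname{char}\mathbb K=0$, they are also equivalent to each of:*

5. *$U(\mathfrak k,e)^{\rm ab}$ is a polynomial algebra;*
6. *$\mathcal E$ is isomorphic to an affine space.*

*In that case the number of variables is $c(e)$.*

In [To1], condition (3) is included only in zero or large characteristic.

**1.4.2.** The proof in [To1] and [PT] has three long stages:

- The space $[\mathfrak k_e,\mathfrak k_e]$ is decomposed in an explicit basis [To1, §§3.1–3.3], extending work of Yakimova [Ya].
- The Kempken–Spaltenstein algorithm is introduced. Its longest run is computed by means of clusters, shells and profiles, and the partitions with a unique maximal run are found [To1, §§3.4–3.6, 3.9].
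- Runs are matched with sheets. This needs Borho's classification, the conjugacy classes of Levi subalgebras, and the partitions and labels of induced orbits [To1, §§3.7–3.8].

Condition (3) is then handled by Im Hof's theorem that classical sheets are smooth [IH]. The later papers [To2] and [GTW] build on this work and go further, treating singular elements.

**1.4.3.** We use none of these stages, nor Im Hof's theorem. Instead we prove a cycle of implications, for which inequalities are enough. A character of $\mathfrak k_e$ is nearly a trace on the associative centraliser of $e$, and this gives $c(e)\le\sum c_i$. For each $i$ separately, $e$ can be deformed within a sheet so that it acquires $c_i$ pairs of eigenvalues of multiplicity $i$.

If $\lambda$ is non-singular, these deformations can be made together, so $r(e)\ge\sum c_i$. If $e$ lies in only one sheet, a general element of that sheet inherits eigenvalues from all of the deformations. A dimension count then forces $\lambda$ to be non-singular.

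The two theorems of Section 1.3 are quoted in [To1] as well. They hold in exceptional types too, where the equivalence of (4) and (6) fails [To2, §1].

**1.4.4.** Several ingredients are borrowed.

- The partition $\nu(x)$ below is the invariant which classifies the sheets in type $\mathsf A$ [Kr]. Families of the form $e+\mathfrak z$ go back to [BK].
- The two moves in 2.3.2 are the elementary inductions of Kempken and Spaltenstein [Ke], [Sp]. They are also the two steps of the algorithm in [To1], which extends one of Moreau [Mo].
- Lemma 2.4.1 is Izosimov's [Iz]. He combined it with an explicit family to treat type $\mathsf A$, and our proof of $(1)\Rightarrow(2)$ has the same shape.
- The passage from (2) to (5) condenses the argument of [To1, §4.2].

What is new is the proof of Proposition 2.1.1, and the use of Lemmas 2.2.2 and 2.2.4 in place of an enumeration of sheets. We do not recover that enumeration, or the exact values of $c(e)$ and $r(e)$ for singular $e$, which the theorem does not require. The modular invariant theory of [To1, Chapter 2] is a separate subject and is not treated here.

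# 2. Characters of the Centraliser and Sheets

In this chapter we prove the equivalence of (1)–(4), assuming only that $\operatorname{char}\mathbb K\ne2$.

## 2.1 An upper bound for $c(e)$

**2.1.1.** Let $A$ be the associative algebra of endomorphisms of $V$ commuting with $e$. It is stable under $*$, and its skew part is $\mathfrak k_e$. Let $p_i\in A$ be the projection onto the Jordan block $\mathbb K[e]w_i$, and put $p_{n+1}=0$. Then $p_i^*=p_{i'}$. The spaces $A_{ij}=p_iAp_j$ span $A$ and satisfy $A_{ij}^*=A_{j'i'}$.

We have $A_{ij}=\mathbb K[e]u_{ij}$, where $u_{ij}$ sends $w_j$ to $e^{\max(0,\lambda_i-\lambda_j)}w_i$. Clearly
$$u_{ij}u_{ji}=e^{|\lambda_i-\lambda_j|}p_i,\qquad u_{ik}u_{kj}=u_{ij}\ \text{ if }\lambda_i\ge\lambda_k\ge\lambda_j .$$

A *character* of $\mathfrak k_e$ is a linear form vanishing on $[\mathfrak k_e,\mathfrak k_e]$. We extend each character to $A$ by making it zero on self-adjoint elements.

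**Proposition.** *A character $\chi$ is zero if it vanishes on the elements*
$$e^m(p_i-p_{i+1})\quad(1\le i\le n,\ \ 0<m<d_i,\ \ m\text{ odd}),\qquad u_{i,i+1}\quad(i\in\Delta).$$
*In particular $c(e)\le\sum c_i$.*

*Proof.* The bracket of a skew element with a self-adjoint one is self-adjoint. Hence $\chi([\mathfrak k_e,A])=0$. Also $\chi(a^*)=-\chi(a)$. If $a\in A_{ik}$, $b\in A_{kj}$ and $k'\notin\{i,j\}$, then $a^*b=ba^*=0$, so $[a,b]=[a-a^*,b]$. Therefore
$$\chi(ab)=\chi(ba)\qquad(a\in A_{ik},\ b\in A_{kj},\ k'\notin\{i,j\}).\tag{2.1}$$

*The spaces $A_{ii}$.* If $i$ is paired then $u_{ii'}$ is skew, since for $k+l=\lambda_i-1$ we have
$$(e^kw_{i'},e^lw_i)=\epsilon(-1)^{\lambda_i-1}(e^kw_i,e^lw_{i'})=-(e^kw_i,e^lw_{i'}).$$
As $[u_{ii'},e^mu_{i'i}]=e^m(p_i-p_{i'})$, we get $\chi(e^mp_i)=\chi(e^mp_{i'})$. This is trivially true for single $i$ as well. For even $m$ the element $e^m(p_i+p_{i'})$ is self-adjoint, so $\chi(e^mp_i)=0$.

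For odd $m$ we claim that $\chi(e^mp_i)=\chi(e^mp_{i+1})$. When $m<d_i$ this is the hypothesis, so let $m\ge d_i$. If $i=n$ then both sides vanish, and the case $i+1=i'$ has just been treated. Otherwise apply (2.1) to $a=e^{m-d_i}u_{i,i+1}$ and $b=u_{i+1,i}$. Since $p_{n+1}=0$, we conclude that $\chi(A_{ii})=0$ for all $i$.

*The spaces $A_{ij}$ with $i\ne j$.* If $i$ is paired then $p_i-p_{i'}\in\mathfrak k_e$, and bracketing with it multiplies $A_{ij}$ by $1$ or $2$. So $\chi(A_{ij})=0$. Applying $*$, we are left with the case where $i$ and $j$ are both single and $i<j$.

Suppose some third index $k$ has $\lambda_i\ge\lambda_k\ge\lambda_j$. Then (2.1) gives
$$\chi(e^mu_{ij})=\chi(e^mu_{ik}u_{kj})=\chi(e^mu_{kj}u_{ik})=0 .$$
If there is no such $k$, then $j=i+1$ and $i\in\Delta$, so $\chi(u_{ij})=0$ by hypothesis. Moreover $ep_i\in\mathfrak k_e$ and $[ep_i,a]=ea$ for $a\in A_{ij}$, so $\chi$ kills $eA_{ij}$ too. $\square$

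## 2.2 The partition of an arbitrary element

**2.2.1.** For $x\in\mathfrak k$ and $\alpha\in\mathbb K$, let $\mu^\alpha$ be the Jordan type of $x$ on its generalised eigenspace $V^\alpha$. Put
$$\nu(x)=\sum_\alpha\mu^\alpha .$$
The parts of $\nu(x)$ are the degrees of the invariant factors of $x$. With $\nu=\nu(x)$ we have
$$2\dim\mathfrak k_x=\sum_i(2i-1)\nu_i-\epsilon\,\#\{i:\nu_i\text{ is odd}\}.\tag{2.2}$$

For nilpotent $x$ this is the standard formula [Ja, 3.1, 3.2]. In general, apply that formula on $V^0$. For $\alpha\neq0$ the spaces $V^{\alpha}$ and $V^{-\alpha}$ are dual, so $\mu^\alpha=\mu^{-\alpha}$. Thus each pair $\pm\alpha$ adds $2\mu^\alpha$ to $\nu$, which changes no parities. It adds to $\mathfrak k_x$ a summand $\mathfrak{gl}(V^\alpha)_x$ of dimension $\sum(2i-1)\mu_i^\alpha$. This proves (2.2).

**2.2.2.** We compare $\nu(x)$ with $\lambda$ through the partial sums
$$\delta_k=\delta_k(x)=\sum_{i\le k}\big(\nu_i(x)-\lambda_i\big),\qquad\delta_0=0 .$$

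**Lemma.** *Suppose that $\delta_k\ge0$ for all $k$. Then $x\in X$ if and only if $\delta_{i-1}+\delta_i$ is at most $1$ for every single index $i$, and is $0$ for every paired index $i$.*

*Proof.* The hypothesis forces $\delta_k=0$ for $k\ge n$. Put $\beta_i=\delta_{i-1}+\delta_i$. Since $\nu_i-\lambda_i=\delta_i-\delta_{i-1}$, summation by parts gives
$$\sum_i(2i-1)(\lambda_i-\nu_i)=2\sum_k\delta_k=\sum_{i=1}^n\beta_i .$$
The parts $\nu_i$ and $\lambda_i$ differ in parity exactly when $\beta_i$ is odd. So (2.2) yields
$$2(\dim\mathfrak k_e-\dim\mathfrak k_x)=\sum_{\beta_i\text{ even}}\beta_i+\sum_{\substack{\beta_i\text{ odd}\\ i\text{ single}}}(\beta_i-1)+\sum_{\substack{\beta_i\text{ odd}\\ i\text{ paired}}}(\beta_i+1).$$
Every term is non-negative, and all of them vanish exactly under the stated condition. $\square$

**2.2.3.** The hypothesis of the last lemma holds near $e$.

**Lemma.** *For all $x$ in an open neighbourhood of $e$, we have $\delta_k(x)\ge0$ for every $k$.*

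*Proof.* Take the open set on which the vectors $x^lw_i$, with $0\le l<\lambda_i$, form a basis. There the $\mathbb K[x]$-submodule generated by $w_1,\dots,w_k$ has dimension at least $\lambda_1+\dots+\lambda_k$. Its Jordan type at each $\alpha$ has at most $k$ parts and is contained in $\mu^\alpha$. So its dimension is at most $\nu_1+\dots+\nu_k$. $\square$

**2.2.4.** Next we show that non-zero eigenvalues at which $x$ is diagonalisable persist along a sheet.

**Lemma.** *Let $\mathcal S$ be a sheet. Suppose that some $x\in\mathcal S$ has $q$ distinct pairs $\pm\alpha$ of non-zero eigenvalues with $\mu^\alpha=\omega_i$. Then a general $y\in\mathcal S$ satisfies $\nu_i(y)-\nu_{i+1}(y)\ge2q$.*

*Proof.* Decompose $V$ into these $2q$ eigenspaces and the orthogonal complement of their sum. The elements of $\mathfrak k$ preserving all $2q+1$ summands form a subalgebra $\mathfrak l=(\mathfrak{gl}_i)^q\times\mathfrak m$. Write $y'$ for the $\mathfrak m$-component of $y\in\mathfrak l$.

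Let $\Omega$ consist of those $y\in\mathfrak l$ whose spectra on the summands are pairwise disjoint and for which $\dim\mathfrak m_{y'}\le\dim\mathfrak m_{x'}$. This is an open neighbourhood of $x$ in $\mathfrak l$. For $y\in\Omega$ the map $\operatorname{ad}y$ is invertible on the off-diagonal blocks, so $\mathfrak k_y=\mathfrak l_y$ and $\mathfrak k=\mathfrak l+[\mathfrak k,y]$. Hence the action map $K\times\Omega\to\mathfrak k$ is smooth, and its image is open.

A general element of $\mathcal S$ is therefore conjugate to some $y\in\Omega$. For this $y$,
$$\dim\mathfrak l_y=\dim\mathfrak k_y=\dim\mathfrak k_x=qi^2+\dim\mathfrak m_{x'} .$$
As $\dim\mathfrak m_{y'}\le\dim\mathfrak m_{x'}$, every $\mathfrak{gl}_i$-component of $y$ must be scalar. So $\nu(y)$ is the sum of $2q\,\omega_i$ and another partition. $\square$

## 2.3 Deforming $e$

**2.3.1.** Consider a flag $0=W_0\subset\dots\subset W_\ell$ of totally isotropic subspaces with $eW_k\subseteq W_{k-1}$. Call the numbers $i_k=\dim W_k/W_{k-1}$ its *sizes*. Its stabiliser $P$ has Lie algebra $\mathfrak l\oplus\mathfrak n$, where $\mathfrak n$ is the nilradical and
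$$\mathfrak l=\mathfrak{gl}_{i_1}\times\dots\times\mathfrak{gl}_{i_\ell}\times\mathfrak m .$$
Here $\mathfrak m$ is the orthogonal or symplectic algebra of $W_\ell^\perp/W_\ell$. We have $e\in e_0+\mathfrak n$ for a nilpotent $e_0\in\mathfrak m$. Let $\mathfrak z\cong\mathbb K^\ell$ be the centre of the product of the general linear factors.

For general $z\in\mathfrak z$, the element $e+z$ acts on the spaces $W_k/W_{k-1}$ and $W_{k-1}^\perp/W_k^\perp$ by $2\ell$ distinct non-zero scalars. It acts on $W_\ell^\perp/W_\ell$ as $e_0$. These subquotients are therefore isomorphic to its generalised eigenspaces. So $e+z$ has a pair of eigenvalues of Jordan type $\omega_{i_k}$ for each $k$, and
$$\nu(e+z)=\nu(e_0)+2\sum_k\omega_{i_k}.\tag{2.3}$$

**2.3.2.** Such a flag can be built by choosing an isotropic $W\subseteq\ker e$ and then continuing in $W^\perp/W$. We take
$$W=\operatorname{span}\{e^{\lambda_j-1}w_j:j\le i\},$$
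which has dimension $i$, in either of two situations.

*Move (a): $d_i\ge2$.* Then $W$ is isotropic, and $W^\perp$ is spanned by all basis vectors other than $w_1,\dots,w_i$. The partition on $W^\perp/W$ is $\lambda-2\omega_i$. This move lowers $d_i$ by $2$. It changes no other gap and no parity.

*Move (b): $i\in\Delta$ and $d_i=0$.* The form $(u,e^{\lambda_i-1}v)$ on $\operatorname{span}\{w_i,w_{i+1}\}$ is symmetric and non-degenerate. Before defining $W$, replace $w_i,w_{i+1}$ by a hyperbolic basis for it. Then $W$ is isotropic, and $W^\perp$ is spanned by all basis vectors other than $w_1,\dots,w_{i-1},w_{i+1}$. The partition on $W^\perp/W$ is $\lambda-\omega_{i-1}-\omega_{i+1}$. This move changes only the gaps $d_{i\pm1}$, and only the parities of $\lambda_i$ and $\lambda_{i+1}$.

**2.3.3.** These moves supply all the sheets that we need.

**Proposition.** *Let $J\subseteq\{1,\dots,n\}$, and suppose that $|J|=1$ or that $\lambda$ is non-singular. Then $e$ lies in a sheet of rank at least $\sum_{i\in J}c_i$. This sheet contains an element having $c_i$ pairs of non-zero eigenvalues of Jordan type $\omega_i$ for each $i\in J$.*

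*Proof.* Apply move (a) $\lfloor d_i/2\rfloor$ times at each $i\in J$. Then apply move (b) once at each $i\in J\cap\Delta$.

We check that the moves (b) are available. After the moves (a), we have $d_i=0$ for $i\in J\cap\Delta$. The gaps $d_{i\pm1}$ are still positive, because they are untouched when $|J|=1$ and odd when $\lambda$ is non-singular. In the latter case $\lambda_{i+1}$ and $\lambda_{i+2}$ have opposite parity, so neither $i+1$ nor $i+2$ lies in $\Delta$. Distinct elements of $\Delta$ thus differ by at least $3$, and the moves (b) do not interfere with each other.

The resulting flag has $c_i$ sizes equal to $i$ for each $i\in J$. By (2.3), for general $z$,
$$\nu(e+z)=\lambda+\sum_{i\in J\cap\Delta}(2\omega_i-\omega_{i-1}-\omega_{i+1}).$$
So $\delta_k(e+z)$ is $1$ for $k\in J\cap\Delta$ and $0$ otherwise. Lemma 2.2.2 gives $e+z\in X$.

The set $Z=(e+\mathfrak z)\cap X$ is therefore dense in $e+\mathfrak z$, hence irreducible. It lies in a sheet $\mathcal S$, and it contains $e$. By comparing eigenvalues we see that each orbit meets $Z$ in finitely many points. Hence $\dim\mathcal S\ge\dim K\cdot Z=\dim\mathcal O+\dim\mathfrak z$. $\square$

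## 2.4 The sheets containing $e$

**2.4.1.** The last ingredient relates $X$ to the derived subalgebra.

**Lemma** (Izosimov). *The space $T_eX$ lies in $[\mathfrak k_e,\mathfrak k_e]^\perp$. Consequently*
$$\dim\mathcal O+r(e)=\dim_eX\le\dim T_eX\le\dim\mathcal O+c(e).\tag{2.4}$$

*Proof.* On the variety of linear maps of a fixed rank, a tangent vector at $T$ sends $\ker T$ into $\operatorname{im}T$. The rank of $\operatorname{ad}x$ is constant for $x\in X$. So any $v\in T_eX$ satisfies $[v,\mathfrak k_e]\subseteq[e,\mathfrak k]=\mathfrak k_e^\perp$. By invariance of the trace form, $v\perp[\mathfrak k_e,\mathfrak k_e]$. $\square$

**2.4.2.** We can now prove the first half of Theorem 1.4.1.

*Proof that (1)–(4) are equivalent.*

$(1)\Rightarrow(2)$. Proposition 2.3.3 with $J=\{1,\dots,n\}$, followed by (2.4) and Proposition 2.1.1, gives
$$\sum c_i\le r(e)\le c(e)\le\sum c_i .$$
This also determines $c(e)$.

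$(2)\Rightarrow(3)$. Equality holds throughout (2.4). So $e$ is a smooth point, and $T_eX=[\mathfrak k_e,\mathfrak k_e]^\perp$.

$(3)\Rightarrow(4)$. A smooth point lies on only one irreducible component.

$(4)\Rightarrow(1)$. Let $y$ be a general element of the unique sheet through $e$, and write $\delta_k=\delta_k(y)$. These numbers are non-negative by Lemma 2.2.3. For each $j\le n$, apply Proposition 2.3.3 with $J=\{j\}$, and then Lemma 2.2.4. The sheet is the same for every $j$, so
$$d_j+2\delta_j-\delta_{j-1}-\delta_{j+1}=\nu_j(y)-\nu_{j+1}(y)\ge2c_j\qquad(1\le j\le n).\tag{2.5}$$

Let $i\in\Delta$. Then $2c_i=d_i+2$, so (2.5) gives $\delta_i\ge1$. By Lemma 2.2.2, $\delta_i=1$ and $\delta_{i\pm1}=0$. Now let $j=i\pm1$ with $j\geq1$. Then (2.5) gives $d_j-1\ge2\lfloor d_j/2\rfloor$, so $d_j$ is odd. Hence $\lambda$ is non-singular. $\square$

**Remark.** The smallest singular example, $\lambda=(2,2)$ in $\mathfrak{sp}_4$, illustrates the last step. Here $c_1=c_2=1$. The two deformations have eigenvalues $(\alpha,0,0,-\alpha)$ and $(\alpha,\alpha,-\alpha,-\alpha)$. A general element of a common sheet would have $\nu_1\ge4$ and $\nu_2\ge2$, which is impossible in dimension four.

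# 3. One Dimensional Representations of Finite $W$-algebras

From now on $\operatorname{char}\mathbb K=0$. The first section completes the proof of Theorem 1.4.1. The second deduces the remaining theorems of [To1, Chapter 4].

## 3.1 The polynomiality of $U(\mathfrak k,e)^{\rm ab}$

**3.1.1.** Since $C$ is reductive, $[\mathfrak k_e,\mathfrak k_e]$ has a graded $C$-stable complement $\mathfrak c$ in $\mathfrak k_e$.

**Lemma.** *The map $\Theta$ induces a $C$-equivariant surjection $S(\mathfrak c)\to U(\mathfrak k,e)^{\rm ab}$.*

*Proof.* We show by induction on $l$ that the image contains the classes of $\Theta(\mathfrak k_e(l))$. The space $\mathfrak k_e(l)$ is spanned by elements of $\mathfrak c$ and by brackets $[x,y]$ of homogeneous elements. By Theorem 1.3.1, the class of $\Theta[x,y]$ is a polynomial in the classes of generators of degree less than $l$. $\square$

**3.1.2.** *End of the proof of Theorem 1.4.1.* Assume (2). By Theorem 1.3.2, the algebra $U(\mathfrak k,e)^{\rm ab}$ has Krull dimension $r(e)=\dim\mathfrak c$. Any proper quotient of $S(\mathfrak c)$ has smaller dimension, so the surjection of Lemma 3.1.1 is an isomorphism. This gives (5), with $c(e)$ variables.

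Clearly (5) implies (6). Finally, (6) makes $\mathcal E$ irreducible, so it implies (4) by Theorem 1.3.2. $\square$

## 3.2 The variety $\mathcal E^\Gamma$ and multiplicity free ideals

**3.2.1.** The group $C^\circ$ acts trivially on $\mathfrak c$. So $\Gamma=C/C^\circ\cong K_e/K_e^\circ$ acts on $U(\mathfrak k,e)^{\rm ab}$. Let $U(\mathfrak k,e)^{\rm ab}_\Gamma$ be the quotient by the ideal generated by all $u-\gamma u$. Its maximal spectrum is $\mathcal E^\Gamma$, and by Lemma 3.1.1 it is a quotient of $S(\mathfrak c^\Gamma)$.

Call $\lambda$ *exceptional* if $\epsilon=1$ and $\lambda$ has exactly two odd parts, in adjacent positions. Given a parabolic subalgebra $\mathfrak l\oplus\mathfrak n$ and an ideal $I_0$ of $U(\mathfrak l)$, let $\operatorname{Ind}I_0$ be the largest two-sided ideal of $U(\mathfrak k)$ contained in $U(\mathfrak k)(\mathfrak n+I_0)$.

**Corollary** ([To1], [PT]).

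1. *The algebra $U(\mathfrak k,e)^{\rm ab}_\Gamma$ is polynomial. It has $s(\lambda)+1$ variables if $\lambda$ is exceptional, and $s(\lambda)$ variables otherwise.*
2. *Let $\mathcal O$ be an induced orbit, and let $I$ be a primitive ideal of multiplicity one with associated variety $\overline{\mathcal O}$. Then $I=\operatorname{Ind}I_0$ for a completely prime primitive ideal $I_0$ of $U(\mathfrak l)$, where $\mathfrak l$ is a proper Levi subalgebra. The associated variety of $I_0$ is the closure of a rigid orbit which induces to $\mathcal O$.*

**3.2.2.** We follow the plan of [To1, §§4.3–4.4], and quote three further facts which are also quoted there.

- **(F1)** Each $\eta\in\mathcal E$ determines a completely prime primitive ideal $I_\eta$ with associated variety $\overline{\mathcal O}$ and multiplicity $|\Gamma\eta|$. Every primitive ideal of multiplicity one with this associated variety is some $I_\eta$ [Lo1], [Lo2].
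- **(F2)** If $\mathcal O$ is induced from the orbit of $e_0\in\mathfrak l$, there is a finite morphism $\xi:\mathcal E(\mathfrak l,e_0)\to\mathcal E$ with $I_{\xi(\eta)}=\operatorname{Ind}I_\eta$ [Lo3, Corollary 6.4.2 and §6.5].
- **(F3)** For each sheet through $e$, the orbit $\mathcal O$ is induced from a rigid orbit in a Levi subalgebra whose centre has dimension equal to the rank of the sheet [Bo].

The original argument also needs the equivariance of Losev's construction of $\xi$. We use instead the familiar principle that birational induction preserves multiplicity one, and include its proof.

**Lemma.** *Let $P$ be a parabolic subgroup with Lie algebra $\mathfrak l\oplus\mathfrak n$. Let $\mathcal O_0\subset\mathfrak l$ be a nilpotent orbit such that $K\times_P(\overline{\mathcal O}_0+\mathfrak n)$ maps birationally onto $\overline{\mathcal O}$. If $I_0$ has associated variety $\overline{\mathcal O}_0$ and multiplicity one, then $\operatorname{Ind}I_0$ has multiplicity at most one along $\overline{\mathcal O}$.*

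*Proof.* Put $\mathcal J=U(\mathfrak k)(\mathfrak n+I_0)$ and $Q=U(\mathfrak k)/\mathcal J$. By the PBW theorem, $\operatorname{gr}Q$ is the coordinate ring of a generically reduced $P$-stable scheme $D$ supported on $\overline{\mathcal O}_0+\mathfrak n$.

The space $B=(\mathbb K[K]\otimes Q)^P$ is a filtered $U(\mathfrak k)$-module under $(uf)(g)=(g^{-1}\cdot u)f(g)$. Since $\operatorname{Ind}I_0=\bigcap_{g\in K}g\cdot\mathcal J$, the constant function $1+\mathcal J$ generates a copy of $U(\mathfrak k)/\operatorname{Ind}I_0$ in $B$.

Taking invariants is left exact, so $\operatorname{gr}B$ embeds in the module of global functions on $K\times_PD$. This scheme is generically reduced, proper over $\mathfrak k$, and birational to $\overline{\mathcal O}$. Its functions therefore form a finitely generated $S(\mathfrak k)$-module of multiplicity one along $\overline{\mathcal O}$. The lemma follows, as multiplicity is independent of the choice of good filtration. $\square$

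**3.2.3.** *Proof of Corollary 3.2.1.* First let $\lambda$ be non-singular, and take $(\mathfrak l,e_0)$ from (F3). Then $\mathcal E(\mathfrak l,e_0)$ has dimension $r(e)$, so the finite morphism $\xi$ maps it onto the affine space $\mathcal E$. Hence every $I_\eta$ is induced from an ideal attached to a rigid orbit. By (F1), this proves part 2 for non-singular $\lambda$.

An exceptional $\lambda$ is non-singular with $|\Delta|=1$, and has $K_e=\{\pm1\}K_e^\circ$ [Ja, 3.8, 3.13]. So $\Gamma$ acts trivially, and part 1 follows from Theorem 1.4.1.

Now let $\lambda$ be any partition which is not exceptional, and let $i\in\Delta$. If $\epsilon=-1$, put $g=1-2p_i$. If $\epsilon=1$, there is a single index $k\ne i,i+1$, and we put $g=1-2p_i-2p_k$. In both cases $g\in K_e$, and conjugation by $g$ negates $u_{i,i+1}$. Every $K_e$-invariant character therefore kills $u_{i,i+1}$. Proposition 2.1.1 now gives $\dim\mathfrak c^\Gamma\le s(\lambda)$.

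Build a flag by applying move (a) as often as possible, and use the notation of 2.3.1. Then $\dim\mathfrak z=s(\lambda)$. All gaps of the partition of $e_0$ are $0$ or $1$, so that partition is non-singular. The subspace in move (a) equals $\ker e\cap e^{\lambda_i-1}V$, so $K_e\subseteq P$.

By (2.3) we have $\nu(e+z)=\lambda$ for general $z$, whence $\dim\mathfrak l_{e_0}=\dim\mathfrak k_{e+z}=\dim\mathfrak k_e$. Counting dimensions, $P\cdot e$ is dense in $\overline{\mathcal O}_0+\mathfrak n$, where $\mathcal O_0$ is the orbit of $e_0$. Thus $\mathcal O$ is induced from $\mathcal O_0$. The variety $K\times_P(\overline{\mathcal O}_0+\mathfrak n)$ has dense orbit $K/K_e$, so Lemma 3.2.2 applies.

By 3.1.2, the component group of $e_0$ acts linearly on the affine space $\mathcal E(\mathfrak m,e_0)$, and so fixes a point $\eta_0$. Put $Y=\mathfrak z^*\times\{\eta_0\}\subseteq\mathcal E(\mathfrak l,e_0)$. By (F1), (F2) and Lemma 3.2.2, the set $\xi(Y)$ is a closed subset of $\mathcal E^\Gamma$ of dimension $s(\lambda)$.

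The algebra $U(\mathfrak k,e)^{\rm ab}_\Gamma$ is generated by at most $s(\lambda)$ elements. It is therefore polynomial in $s(\lambda)$ variables, and $\mathcal E^\Gamma=\xi(Y)$. This proves part 1. Part 2 follows from the first paragraph, applied to $(\mathfrak m,e_0)$, and the transitivity of induction. $\square$
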